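\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cS{\mathcal S}
\newcommand\cX{\mathcal X}
\newcommand\pa{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\tM{\widetilde M}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dist{dist}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
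\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Radiation Conditions and Asymptotic Completeness\\ for Maxwell's
Equations in Media Polyhedral at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop the scattering theory of Maxwell's equations for lossless media in
$\bbR^3$ assembled from finitely many wedges, layered slabs and wave-guides.
An example is a network of rib wave-guides on a chip, together with the edges
of the chip and the fibers that feed it. The coefficients need only be bounded,
positive and measurable, and isotropic away from the edges and the junction.
We give a radiation condition for which the time harmonic problem has a unique
solution at all but countably many frequencies, show that there is no singular
continuous spectrum, and prove asymptotic completeness. No assumption is made
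on the contrast or on the group velocities of the wave-guide modes.
\end{abstract}

\section{Introduction}
In a recent paper Epstein, Mazzeo, Quinn and Vasy~\cite{EMQV} gave radiation
conditions for the time harmonic Maxwell equations
\begin{equation}\label{maxwell}
 \curl E=i\omega\mu(x)H,\qquad \curl H=-i\omega\epsilon(x)E,
\end{equation}
in an open wave-guide network. In their model $\epsilon$ and $\mu$ are smooth
scalars, constant outside a ball and finitely many semi-infinite tubes, and
translation invariant along each tube. As in the scalar
theory~\cite{EM,Vasy}, this is treated as a 3-body problem. For Maxwell's
equations there is a new obstacle. On a wave-guide mode, the commutator with
the generator of dilations is the product of the propagation constant and the
energy flux, which has no evident sign. The uniqueness theorem of~\cite{EMQV}
assumes that it is positive, that is, that all modes are \emph{forward}. This
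is verified there for high frequencies, and for contrast ratios below $\sqrt2.$

The geometry of an optical device is usually richer. The wave-guides lie on a
layered substrate, which carries guided waves of its own, and the substrate has
edges and corners. We therefore consider media that are \emph{polyhedral at
infinity}. Finitely many planes through the origin divide $\bbR^3$ into cones,
which we call cells, faces and edges. The medium is constant deep inside each
cell, layered along each face, translation invariant along each edge, and
arbitrary near the origin. This is the general many-body geometry in three
dimensions, and it has one more level than that of a network. An edge now has a
non-compact cross section, its modes may be embedded in the continuum, and
waves traveling along a face are scattered from one edge to another.

There is a large literature on special cases. For local perturbations of a
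stratified medium see~\cite{Weder}; for a single open electromagnetic
wave-guide see~\cite{JP,Nosich}; and for junctions of closed ones see~\cite{PP}.
That modes should be sorted by the direction of their power flow is already
emphasized in~\cite{Nosich}. For scalar equations, Dermenjian and
Iftimie~\cite{DI} proved the limiting absorption principle in many-body
geometry, and junctions in the plane are studied in~\cite{BGH,ABFH}. Asymptotic
completeness for $N$-body Schr\"odinger operators is due to Sigal and
Soffer~\cite{SS}, with later proofs by Graf~\cite{Graf} and
Yafaev~\cite{Yafaev}. These arguments rely on the momentum of a cluster pointing
along its velocity. Hamiltonians without this property, called dispersive, are
studied in~\cite{Derezinski,GL}; completeness is obtained in~\cite{GL} for three
bodies, under hypotheses on the regularity of the dispersion relations. We know
of no earlier proof of limiting absorption, or of completeness, for Maxwell's
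equations in a general junction of wave-guides on a substrate.

We prove the following for every lossless medium that is polyhedral at infinity
and isotropic along its faces and in its cells. The coefficients may be
discontinuous, and their contrast is arbitrary.
\begin{enumerate}
\item For all but countably many $\omega>0,$ the equations~\eqref{maxwell} with
 a source have exactly one outgoing solution, and it is given by limiting
 absorption (Theorem~\ref{thm.rad}).
\item Outside a closed countable set the resolvent satisfies locally uniform
 Agmon--H\"ormander estimates, and there is no singular continuous spectrum
 (Theorem~\ref{thm.res}).
\item As $t\to\infty$ every solution of finite energy splits into a bound part,
 waves guided by the edges, waves guided by the faces, and free waves in the
 cells (Theorem~\ref{thm.ac}).
\end{enumerate}

We do not try to prove a Mourre estimate in its usual form. Isotropy forces the
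modes of faces and cells to be forward. We deduce that the estimate can fail
only on finitely many modes of the edges. The amplitude of such a mode satisfies
an ordinary differential equation along its edge, and can be bounded separately.
The conjugate operator is a Lie derivative along a flow that preserves the
medium, so $\epsilon$ and $\mu$ are never differentiated.

We do not decide the question, raised in~\cite{EMQV}, of whether a smooth
network can have $L^2$-eigenmodes. Their frequencies are among those excluded in
item~1. In the class considered here they do occur, as Maxwell's equations with
H\"older coefficients can have compactly supported solutions~\cite{Demchenko}.

\subsection{Contents of the Paper}
Section~\ref{s.geom} describes the media, and Section~\ref{s.op} the Maxwell
operator and its commutators. In Section~\ref{s.modes} we analyze the modes.
In Section~\ref{s.rad} we state the radiation condition and prove the resolvent
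estimates, existence and uniqueness. Section~\ref{s.ac} treats asymptotic
completeness. Two appendices contain the analysis of the dispersion curves, and
the propagation estimates used in Section~\ref{s.ac}.

\section{Polyhedral Geometry}\label{s.geom}
Let $n_1,\dots,n_N$ be pairwise non-parallel unit vectors that span $\bbR^3,$
and let $\Pi_i=n_i^\perp.$ A \emph{stratum} is a maximal set $c$ on which all the
signs $s_i(c)=\operatorname{sgn}(n_i\cdot x)\in\{0,\pm1\}$ are constant. According
to its dimension it is the vertex $\{0\},$ an \emph{edge}, a \emph{face} or a
\emph{cell}. We write $X_c$ for its span, $\pi_c$ for the orthogonal projection
onto $X_c,$ $X^c=X_c^\perp,$ and $I(c)=\{i:\,s_i(c)=0\}.$ We write $c\prec d$ if
$c\neq d$ and $c\subset\overline d.$

Let $[s]_\rho=\max(-\rho,\min(s,\rho)).$ A function is \emph{polyhedral} if, for
some $\rho>0$ and some bounded Borel function $\Phi,$ it has the form
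\[
 w(x)=\Phi([n_1\cdot x]_\rho,\dots,[n_N\cdot x]_\rho).
\]
Its \emph{model} at $c$ is $w_c(x)=\lim_{s\to\infty}w(x+sv),$ where $v\in c.$ This
is a polyhedral function that depends only on the component $y\in X^c$ of $x.$

\begin{definition}\label{def.medium}
A medium is \emph{polyhedral at infinity} if $\epsilon$ and $\mu$ are polyhedral
functions whose values are uniformly positive Hermitian $3\times3$ matrices, and
$\epsilon_c,\mu_c$ are scalar whenever $c$ is a face or a cell.
\end{definition}

This is our only hypothesis, and from now on $\rho$ is the parameter belonging to
$\epsilon$ and $\mu.$ The models of such a medium again satisfy it. As we are free
to add planes, it covers any finite collection of semi-infinite cylinders,
polygonal sectors of slabs and polyhedral cones, in any position, with any
compactly supported perturbation. In particular it covers the networks
of~\cite{EMQV}.

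For $d\succ c$ let
\[
 O_{c,d}=\{y\in X^c:\ s_i(d)\,n_i\cdot y>0\text{ for }i\in I(c)\setminus I(d)\}.
\]
These open cones cover $X^c\setminus\{0\},$ and $w_c=w_d$ on any closed subcone of
$O_{c,d},$ outside a ball. Given finitely many polyhedral functions, there is thus
a smooth partition of unity on $X^c,$
\begin{equation}\label{partition}
 j_c^2+\sum_{d\succ c}j_d^2=1,\qquad w_c=w_d\text{ near }\supp j_d,
\end{equation}
with $j_c$ compactly supported and the $j_d$ homogeneous of degree $0$ near
infinity. By dilating it we can make the gradients as small as we like. If $c$ is
the vertex, we arrange that the functions $j_e$ belonging to the edges are supported
in disjoint narrow cones about these edges, and equal $1$ far out in smaller cones.

A smooth vector field $V$ on $X^c,$ with bounded Jacobian matrix $\pa V,$ is
\emph{tangent} if $n_i\cdot V(y)=0$ whenever $i\in I(c)$ and $|n_i\cdot y|\le\rho.$
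Its flow preserves the functions $[n_i\cdot y]_\rho,$ and hence $\epsilon_c$ and
$\mu_c.$ So does the map $y\mapsto y+\theta V(y),$ for small real $\theta.$

We need a tangent substitute for the radial field, as in~\cite{Graf}. Fix a smooth
cut-off $\varkappa,$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty).$ With $\ell$
running over the lines spanned by the edges, and $\rho\ll\rho_1\ll\rho_0,$ put
\begin{gather*}
 q_{\{0\}}=\varkappa(|x|/\rho_0),\qquad
 q_\ell=(1-q_{\{0\}})\,\varkappa(\dist(x,\ell)/\rho_1),\\
 q_{\Pi_i}=\Big(1-q_{\{0\}}-\sum_\ell q_\ell\Big)\varkappa(|n_i\cdot x|/\rho),\qquad
 F(x)=x-\sum_Yq_Y(x)(x-\pi_Yx).
\end{gather*}
The last sum is over $\{0\},$ the lines and the planes. Where $|n_i\cdot x|\le\rho$
we have $\sum q_Y=1,$ and only subspaces $Y\subset\Pi_i$ occur. Hence $F$ is tangent.
The difference $x-F$ is a polynomial in smooth, compactly supported functions of the
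variables $x-\pi_Yx.$ It is therefore polyhedral, and $(F\cdot\nabla)^k\pa F$ is bounded
for every $k.$ Replacing $x-F$ by its model gives $F_c=\pi_cx+F^c(y),$ where
$F^c=y+O(1)$ is a tangent field on $X^c.$

\section{The Maxwell Operator}\label{s.op}
We write $u=(E,H)$ and $W=\operatorname{diag}(\epsilon,\mu).$ The divergence and
$3\times3$ matrices act on $E$ and $H$ separately. Let $D=-i\nabla,$ and
\[
 S(\eta)u=(-\eta\times H,\ \eta\times E),\quad \cC=S(D),\quad
 P(z)=\cC-zW,\quad M=W^{-1}\cC.
\]
Then~\eqref{maxwell} reads $P(\omega)u=0.$ We denote the $L^2$ inner product, linear in
the first factor, by $\la u,v\ra,$ and set $(u,v)=\la Wu,v\ra.$ On the domain
$\{u\in L^2:\cC u\in L^2\},$ the operator $P(\omega)$ is self adjoint for the first, and
$M$ for the second. For a real matrix $\Lambda$ we have the algebraic identity
\begin{equation}\label{algebra}
 \Lambda S(\eta)+S(\eta)\Lambda^T=(\tr\Lambda)S(\eta)-S(\Lambda^T\eta).
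\end{equation}

For $\xi\in X_c,$ replacing $D$ by $\xi+D_y$ and $W$ by $W_c$ defines the
\emph{indicial operators} $P_c(\xi,z)$ and $M_c(\xi)$ on $L^2(X^c;\bbC^6).$ The model
operator $M_c=W_c^{-1}\cC$ is the direct integral of the $M_c(\xi).$ Everything in this
section holds for the indicial operators, with the same proofs, if $F$ is replaced by
$F^c$ and Sobolev norms are defined using $\la\xi+D_y\ra.$

Let $V$ be tangent, with flow $\Phi_s,$ and let $U_su=(\pa\Phi_s)^Tu\circ\Phi_s$ be the
pull-back of $E$ and $H$ as 1-forms. Since $\int dE\wedge\overline H$ is invariant and
$W\circ\Phi_s=W,$
\begin{equation}\label{pullback}
 U_s^*\cC U_s=\cC,\quad U_s^*W_sU_s=W,\quad
 W_s=(\det\pa\Phi_s)(\pa\Phi_s)^{-1}W(\pa\Phi_s)^{-T}.
\end{equation}
The generator of $U_s$ is $\cL_V=V\cdot\nabla+(\pa V)^T,$ and the derivative of $W_s$ at
$0$ is the bounded Hermitian matrix
\[
 B_V=(\Div V)W-(\pa V)W-W(\pa V)^T.
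\]
Differentiating~\eqref{pullback} gives, on the natural domains,
\begin{equation}\label{lie}
\begin{gathered}
 \la\cL_Vu,\cC v\ra+\la\cC u,\cL_Vv\ra=0,\qquad
 (\cL_Vu,v)+(u,\cL_Vv)=-\la B_Vu,v\ra,\\
 \cC\cL_Vu=(W\cL_V+B_V)Mu.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem.ell}
Let $\omega\ne0.$
\begin{enumerate}
\item Suppose $u_n\to0$ weakly in $L^2_\loc,$ $\cC u_n$ is bounded in $L^2_\loc,$ and
 $\Div Wu_n\to0$ in $H^{-1}_\loc.$ Then $u_n\to0$ in $L^2_\loc.$ The last two conditions
 follow from the first if $P(\omega)u_n\to0$ in $L^2_\loc.$
\item For large $|\xi|$ we have $\|\varphi\|\le C\|P_c(\xi,\omega)\varphi\|.$
\item If $V$ is tangent and bounded, then
 \[
 \|V\cdot\nabla u\|\le C\|V\|_{C^1}\big(\|u\|+\|\cC u\|+\|\Div Wu\|\big).
 \]
\end{enumerate}
\end{lemma}
\begin{proof}
Any $w\in L^2$ equals $w_0+\nabla p,$ where $w_0=\la D\ra^{-2}(w+\curl\curl w)$ and
$p=-\la D\ra^{-2}\Div w.$ As $\la Ww,w\ra=\la Ww,w_0\ra-\la\Div Ww,p\ra$ and
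$\|p\|_{H^1}\le\|w\|,$ we get
\begin{equation}\label{divcurl}
 \|w\|\le C\big(\|w\|_{H^{-1}}+\|\cC w\|_{H^{-1}}+\|\Div Ww\|_{H^{-1}}\big).
\end{equation}
This uses only that $W$ is bounded, with uniformly positive real part. Part 1 follows by
applying~\eqref{divcurl} to a cut-off of $u_n,$ and using Rellich's theorem. Its last
assertion, and part 2, follow as $\omega\Div Ww=-\Div P(\omega)w.$

For part 3 take $w=(U_su-u)/s.$ By~\eqref{pullback}, $\cC U_su=U_{-s}^*\cC u$ and
$WU_su=U_{-s}^*Wu+(W-W_s)U_su.$ Moreover $U_{-s}\nabla p=\nabla(p\circ\Phi_{-s}),$ and
difference quotients along the flow have norm $O(\|V\|_{C^1})$ from $H^1$ to $L^2.$ By
duality the right side of~\eqref{divcurl} obeys the stated bound, uniformly for small $s.$
\end{proof}

Our conjugate operator is
\[
 A=-i\big(\cL_F+\tfrac12W^{-1}B_F\big)=F\cdot D+\text{a bounded matrix}.
\]
By~\eqref{lie} it is symmetric for $(\cdot,\cdot),$ and $iA$ generates a group, so $A$ is
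self adjoint. For $V=F,$ both $U_s(M-z)^{-1}U_{-s}=(\cC-zW_s)^{-1}W_s$ and
$U_sW^{-1}B_FU_{-s}$ are smooth in $s,$ in norm. Hence the iterated commutators of $A$
with $(M-z)^{-1}$ are bounded, and so are those with $\psi(M),$ for
$\psi\in C_c^\infty(\bbR);$ see~\cite[\S6.2]{ABG}.

We use two standard consequences of the Helffer--Sj\"ostrand formula, see
\cite{DG,Gerard}. Let $\chi\in C_c^\infty(\bbR)$ be real, $g(s)=\int_s^\infty\chi^2,$
$\chi_R=\chi(A/R)$ and $g_R=g(A/R),$ with $R\ge1.$ If $Q$ and $[Q,A]$ are bounded, then
\begin{equation}\label{comm1}
 \|[Q,\chi_R]u\|\le CR^{-1}\|\la A/R\ra^{-1}u\|.
\end{equation}
If $[[Q,A],A]$ is also bounded, then
\begin{equation}\label{comm2}
 \big|(i[Q,g_R]u,u)+R^{-1}(i[Q,A]\chi_Ru,\chi_Ru)\big|\le CR^{-2}\|\la A/R\ra^{-3/4}u\|^2.
\end{equation}
The constants depend only on $\chi$ and the norms of the commutators.

The Agmon--H\"ormander spaces are defined by the norms
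\[
 \|f\|_{\cB}=\sum_{k\ge0}2^{k/2}\|1_{\{2^k\le\la x\ra<2^{k+1}\}}f\|,\qquad
 \|u\|_{\cB^*}=\sup_{R\ge1}R^{-1/2}\|1_{\{|x|\le R\}}u\|.
\]
We let $\cB_0^*$ be the closure of $L^2$ in $\cB^*,$ and define $\cB_A,\cB_A^*$ in the same
way with $A$ in place of $x.$ Let $\psi\in C_c^\infty(\bbR\setminus\{0\}).$ Since
$[M,\la x\ra]$ is bounded, $\psi(M)$ preserves $\la x\ra^{-1}L^2.$ Applying
Lemma~\ref{lem.ell}(3), with $V=F/\la x\ra,$ to $\la x\ra\psi(M)f$ shows that
$A\psi(M)\la x\ra^{-1}$ is bounded. By interpolation and duality,
\begin{equation}\label{besov}
 \psi(M):\cB\to\cB\cap\cB_A,\qquad\psi(M):\cB_A^*\to\cB^*.
\end{equation}
Finally, $(E,H)\mapsto(E,-H)$ anticommutes with $M,$ so it suffices to consider positive
frequencies.

\section{Wave-guide Modes}\label{s.modes}
A \emph{mode} of $c$ is a non-zero element $\varphi$ of
$N_c(\xi,\omega)=\ker P_c(\xi,\omega)\subset L^2(X^c).$ Its \emph{flux} is the vector
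$J(\varphi)\in X_c$ with $v\cdot J(\varphi)=\la S(v)\varphi,\varphi\ra$ for $v\in X_c;$ this is
a positive multiple of the integrated Poynting vector. The mode is \emph{forward} if
$\xi\cdot J(\varphi)>0,$ and \emph{backward} if $\xi\cdot J(\varphi)<0.$ We call
$(\xi,\omega)$ a \emph{threshold} of $c$ if $N_d(\xi,\omega)\ne0$ for some $d\succ c.$

If $\varphi$ is a mode and $\Lambda=\pi_c\Lambda\pi_c,$ then~\eqref{algebra} gives
\begin{equation}\label{virial1}
 \omega\la B_{\Lambda x}\varphi,\varphi\ra=(\Lambda^T\xi)\cdot J(\varphi).
\end{equation}
If $U_s$ is defined by $F^c,$ then~\eqref{pullback} gives, with $W=W_c,$
\begin{equation}\label{virial2}
 P_c(\xi,\omega)U_s\varphi=\omega(W_s-W)U_s\varphi,\quad\text{so}\quad
 \la(W_s-W)U_s\varphi,\varphi\ra=0.
\end{equation}
Dividing by $s,$ letting $s\to0,$ and using~\eqref{virial1} with $\Lambda=\pi_c,$ we obtain
\begin{equation}\label{virial}
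 \la B_{F^c}\varphi,\varphi\ra=0,\qquad\omega\la B_{F_c}\varphi,\varphi\ra=\xi\cdot J(\varphi).
\end{equation}

\begin{lemma}\label{lem.face}
If $\varphi\in N_c(\xi,\omega)$ is a mode of a face or a cell, then $\xi\ne0,$ and
$J(\varphi)$ is a positive multiple of $\xi.$ A face has no modes at its thresholds.
\end{lemma}
\begin{proof}
As $\epsilon_c,\mu_c$ are scalar, $B_{\Lambda x}=0$ for antisymmetric $\Lambda.$
By~\eqref{virial1}, $J(\varphi)$ is then parallel to $\xi$ if $\xi\ne0.$ It remains to show
that $\xi\cdot J(\varphi)>0.$ For a cell this follows from $B_x=W_c.$

For a face let $Z=1-\pi_c.$ The equation determines $Z\varphi$ algebraically from
$\pi_c\varphi,$ and $\pi_c\varphi$ solves a linear first order ODE with bounded coefficients.
So $\varphi$ cannot vanish on a half-line. Far out in an adjacent cell $d$ we have
$\varphi''=(|\xi|^2-\omega^2\epsilon_d\mu_d)\varphi,$ and therefore
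$|\xi|^2>\omega^2\epsilon_d\mu_d.$ This excludes both $\xi=0$ and the thresholds. Next,
$B_{\pi_cx}=2W_cZ,$ so $\xi\cdot J(\varphi)=2\omega\la W_cZ\varphi,\varphi\ra.$ If
$Z\varphi=0,$ then the normal components of the equation give $\xi\times E=\xi\times H=0,$
and the divergence equations give $\xi\cdot E=\xi\cdot H=0.$ This forces $\varphi=0.$
\end{proof}

\subsection{Positivity for the Indicial Operators}
Fix $\omega>0.$ We say that a bounded symmetric operator $Q$ on $L^2(X^c)$ is
\emph{essentially positive} at $(c,\xi)$ if there are $\gamma,C,L>0$ such that
\begin{equation}\label{esspos}
 \la Q\varphi,\varphi\ra\ge\gamma\|\varphi\|^2-C\|P_c(\xi,\omega)\varphi\|^2
 -C\|1_{\{|y|\le L\}}\varphi\|^2
\end{equation}
on the domain of $P_c(\xi,\omega).$ It is \emph{positive} at $(c,\xi)$ if the last term can
be omitted. Both properties persist, with uniform constants, under small changes of $\xi,$
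$\omega$ and $Q.$ If~\eqref{esspos} holds, $P_c(\xi,\omega)\varphi_n\to0$ and
$\varphi_n\to\varphi$ weakly, then $\varphi\in N_c(\xi,\omega),$ and Lemma~\ref{lem.ell}(1),
applied to $\varphi_n-\varphi,$ gives
\begin{equation}\label{split}
 \la Q\varphi_n,\varphi_n\ra\ge\la Q\varphi,\varphi\ra+\gamma\|\varphi_n-\varphi\|^2+o(1).
\end{equation}
The next lemma is a version of the usual many-body induction~\cite{FH,ABG}.

\begin{lemma}\label{lem.ind}
\begin{enumerate}
\item If $Q$ is essentially positive at $(c,\xi),$ and $\la Q\varphi,\varphi\ra>0$ for all
 modes $\varphi\in N_c(\xi,\omega),$ then $Q$ is positive at $(c,\xi).$
\item Let $Q$ be a polyhedral Hermitian matrix function. If $Q_d$ is positive at $(d,\eta)$
 whenever $d\succ c$ and $\pi_c\eta=\xi,$ then $Q_c$ is essentially positive at $(c,\xi).$
\end{enumerate}
\end{lemma}
\begin{proof}
If 1 fails, there are unit vectors with
$\la Q\varphi_n,\varphi_n\ra+n\|P_c(\xi,\omega)\varphi_n\|^2\le1/n.$ We may assume that they
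converge weakly. By~\eqref{split} the limit is zero and the convergence is strong, which is
absurd.

For 2, compactness and Lemma~\ref{lem.ell}(2) show that the constants for $Q_d$ can be taken
independent of $\eta.$ A Fourier transform along $X_d\cap X^c$ gives the same inequality on
$L^2(X^c),$ with the coefficients $Q_d$ and $W_d.$ We apply it to $j_d\varphi,$ with $j_d$ as
in~\eqref{partition}, and sum. The commutators $[\cC,j_d]=-iS(\nabla j_d)$ are absorbed if
the gradients are small, and $j_c$ contributes the last term of~\eqref{esspos}.
\end{proof}

\begin{proposition}\label{prop.pos}
The matrix $B_{F_c}$ is positive at every $(c,\xi)$ if $c$ is a face or a cell, and
essentially positive if $c$ is an edge. If $c$ is an edge or a face, and $(\xi,\omega)$ is
not a threshold of $c,$ then $B_{F^c}$ is essentially positive at $(c,\xi).$
\end{proposition}
\begin{proof}
For a cell $X^c=\{0\},$ and essential positivity is automatic. The first assertion follows by
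downward induction on the dimension, from Lemmas~\ref{lem.face} and~\ref{lem.ind}
and~\eqref{virial}. For the second, the model of $B_{F^c}$ at $d\succ c$ is
$Q_d=B_{F_d}-B_{\pi_cx}.$ If $\varphi\in N_d(\eta,\omega)$ is a mode and $\pi_c\eta=\xi,$ then
$\eta\ne\xi.$ Hence $\omega\la Q_d\varphi,\varphi\ra=(\eta-\xi)\cdot J(\varphi)$ is a positive
multiple of $|\eta|^2-|\xi|^2>0,$ and the same induction applies.
\end{proof}

\begin{lemma}\label{lem.seq}
Let $c$ be an edge or a face. Let $\varphi_n\in N_c(\xi_n,\omega_n)$ be unit vectors, with
$(\xi_n,\omega_n)\to(\xi,\omega)$ and $\varphi_n\to\varphi$ weakly.
\begin{enumerate}
\item If $\xi_n\cdot J(\varphi_n)\le0,$ then $\varphi\ne0$ and $\xi\cdot J(\varphi)\le0.$
\item If $(\xi,\omega)$ is not a threshold, then $\varphi_n\to\varphi$ in norm, and
 $\|F^c\cdot\nabla\varphi_n\|+\|\la y\ra\varphi_n\|$ is bounded for large $n.$
\end{enumerate}
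\end{lemma}
\begin{proof}
Part 1 follows from~\eqref{virial} and~\eqref{split} with $Q=B_{F_c}.$ The norm convergence in
part 2 follows in the same way with $Q=B_{F^c}.$

To get the bounds, write $B=B_{F^c},$ $\cL=\cL_{F^c},$ $P=P_c(\xi_n,\omega_n)$ and
$v=(U_s-1)\varphi_n,$ for small $s>0.$ We insert $W_s-W=sB+s^2B'+O(s^3)$ into the second
identity in~\eqref{virial2}, divide by $s,$ and add the results for $s$ and $-s.$ As
$\la B\varphi_n,\varphi_n\ra=0$ and $U_s+U_{-s}-2=(1-U_{-s})(U_s-1),$ this gives
\[
 \la B(1-U_{-s})v,\varphi_n\ra=O(s\|v\|+s^2).
\]
Since $U_{-s}^*BU_{-s}=B+O(s),$ the left side is $-\la Bv,v\ra+O(s\|v\|).$ Also $\|Pv\|=O(s)$
by~\eqref{virial2}, and $\|1_{\{|y|\le L\}}v\|=O(s)$ by Lemma~\ref{lem.ell}(3).
Now~\eqref{esspos} gives $\|v\|=O(s),$ so $\cL\varphi_n$ is bounded.

Next let $w=\la y\ra/(1+\delta\la y\ra).$ We have $Pw\varphi_n=-iS(\nabla w)\varphi_n,$
$|\nabla w|\le1$ and $|F^c\cdot\nabla w|\le Cw.$ By~\eqref{lie},
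\[
 \omega_n\la Bw\varphi_n,w\varphi_n\ra=2\Re\la Pw\varphi_n,\cL w\varphi_n\ra
 \le C\|w\varphi_n\|(\|\cL\varphi_n\|+1).
\]
So~\eqref{esspos} bounds $\|w\varphi_n\|,$ uniformly as $\delta\to0.$
\end{proof}

\subsection{Regular Frequencies}
When working near an edge $e$ we use coordinates $(x_1,y)$ in which $e$ is the positive
$x_1$-axis. We write $\tau\in\bbR$ for $\xi=(\tau,0,0),$ and $S_1=S((1,0,0)).$ If $c\succeq e,$
$\varphi\in N_c(\tau,\omega)$ and $\varphi'\in N_c(\tau',\omega'),$ then self adjointness gives
\begin{equation}\label{FH}
 (\tau'-\tau)\la S_1\varphi',\varphi\ra=(\omega'-\omega)\la W_c\varphi',\varphi\ra.
\end{equation}

\begin{definition}
A frequency $\omega>0$ is \emph{regular} if every mode of an edge at this frequency is either
forward or backward, and those at thresholds are forward.
\end{definition}

A \emph{dispersion curve} of $e$ is the graph of a real analytic function $\lambda(\tau),$ on
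an open interval, along which the eigenprojection $\Pi(\tau)$ of $M_e(\tau)$ at $\lambda(\tau)$
is strongly continuous. The following lemma is proved in Appendix~\ref{app.curves}.

\begin{lemma}\label{lem.curves}
The non-threshold points $(\tau,\omega),$ $\omega>0,$ with $N_e(\tau,\omega)\ne0$ are covered by
countably many dispersion curves and a countable set.
\end{lemma}

\begin{proposition}\label{prop.reg}
\begin{enumerate}
\item All but countably many $\omega>0$ are regular.
\item If $\omega$ is regular, then the backward modes fill out finitely many of the spaces
 $N_e(\tau,\omega),$ and these are finite dimensional.
\item For all but countably many regular $\omega,$ the backward modes \emph{persist}: if
 $\varphi\in N_e(\tau,\omega)$ is backward and $\omega_n\to\omega,$ then there are
 $\tau_n\to\tau$ and $\varphi_n\in N_e(\tau_n,\omega_n)$ with $\varphi_n\to\varphi.$
\end{enumerate}
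\end{proposition}
\begin{proof}
On a dispersion curve,~\eqref{FH} with $\varphi'=\Pi(\tau')\varphi$ gives
$J(\varphi)=\lambda'(\tau)\la W_e\varphi,\varphi\ra.$ The points where $\tau\lambda'(\tau)=0$
contribute countably many frequencies. At the others $\lambda$ is locally invertible. With
Lemma~\ref{lem.curves} this proves 3, and reduces 1 to the case of thresholds.

Suppose then that, for some $d\succ e,$ uncountably many $\omega$ admit a $\tau$ for which
$N_d(\tau,\omega)\ne0$ and $N_e(\tau,\omega)$ contains a mode that is not forward. One of these
points, $(\tau,\omega),$ is a limit of others, $(\tau_n,\omega_n),$ with $\omega_n\ne\omega.$
After passing to a subsequence, unit vectors in $N_d(\tau_n,\omega_n)$ converge in norm. This is
clear for a cell, and follows from Lemmas~\ref{lem.face} and~\ref{lem.seq}(2) for a face. The
limit is forward, so~\eqref{FH} shows that $(\tau_n-\tau)/(\omega_n-\omega)\to q,$ where
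$\tau q>0.$ By Lemma~\ref{lem.seq}(1) the normalized modes of $e$ have a weak limit point
$\varphi\ne0$ with $\tau J(\varphi)\le0.$ But~\eqref{FH} gives
$qJ(\varphi)=\la W_e\varphi,\varphi\ra>0,$ a contradiction.

If $\omega$ is regular, then $J$ is a definite form on each $N_e(\tau,\omega).$ By
Lemma~\ref{lem.seq}(1), a space of backward modes contains no infinite orthonormal sequence.
Suppose there were infinitely many such spaces. By Lemmas~\ref{lem.ell}(2) and~\ref{lem.seq}(1)
we could find $\tau_n\to\tau,$ $\tau_n\ne\tau,$ and modes $\varphi_n$ with a weak limit
$\varphi\ne0.$ Then~\eqref{FH} gives $J(\varphi)=0,$ contrary to regularity.
\end{proof}

\section{Radiation Conditions}\label{s.rad}
Fix a regular $\omega,$ and write $P=P(\omega).$ In each space of backward modes choose a basis
that is orthogonal for both $\la S_1\cdot,\cdot\ra$ and $\la W_e\cdot,\cdot\ra.$ This gives a
finite list of modes $\varphi_l\in N_e(\tau_l,\omega),$ where the edge $e$ depends on $l.$ We
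normalize them so that $\sigma_l=J(\varphi_l)=\pm1.$ With $j_e$ from a partition~\eqref{partition}
of $\bbR^3,$ to be fixed below, let
\[
 w_l=j_ee^{i\tau_lx_1}\varphi_l(y),\qquad
 \Gamma_lu(x_1)=\la(j_eu)(x_1,\cdot),S_1\varphi_l\ra_{L^2(X^e)}.
\]
The amplitude $\Gamma_lu$ vanishes for $x_1\le0,$ and satisfies
\begin{equation}\label{ode}
 (D_{x_1}-\tau_l)\Gamma_lu=\la j_ePu+[\cC,j_e]u,\varphi_l\ra_{L^2(X^e)}.
\end{equation}
On $\supp\nabla j_e$ we have $\la x\ra\le C\la y\ra,$ so
\begin{equation}\label{tail}
 |\nabla j_e|\,|\varphi_l|\le C\la x\ra^{-2}\la y\ra|\varphi_l|,
\end{equation}
and $\la y\ra\varphi_l\in L^2$ by Lemma~\ref{lem.seq}(2). Thus $w_l$ belongs to
\[
 \cX=\{u\in\cB^*:\ Pu\in\cB\}.
\]
For real $\vartheta\in C_c^\infty((0,\infty))$ let $\vartheta_R=\vartheta(|x|/R).$ If
$\int\vartheta^2=1$ and $u,v\in\cX,$ then integration by parts gives
\begin{equation}\label{green}
 [u,v]:=i\la Pu,v\ra-i\la u,Pv\ra
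 =\lim_{R\to\infty}R^{-1}\la S(x/|x|)\vartheta_Ru,\vartheta_Rv\ra.
\end{equation}
Integrating~\eqref{ode} gives
\begin{equation}\label{amp}
 [u,w_l]=\lim_{x_1\to\infty}e^{-i\tau_lx_1}\Gamma_lu(x_1),\quad\text{and so}\quad
 [w_k,w_l]=\sigma_l\delta_{kl}.
\end{equation}
We set $u^0=u-\sum_l\sigma_l[u,w_l]w_l,$ so that $[u^0,w_l]=0$ for all $l.$

\begin{definition}\label{def.rad}
A field $u\in\cX$ is \emph{outgoing} if $[u,w_l]=0$ whenever $\sigma_l=-1,$ and
\begin{equation}\label{radcond}
 \lim_{R\to\infty}R^{-1/2}\|h(A/R)\vartheta_Ru^0\|=0
\end{equation}
for all $h\in C_c^\infty((-\infty,0))$ and $\vartheta\in C_c^\infty((0,\infty)).$ It is
\emph{incoming} if the same holds with $\sigma_l=1$ and $h\in C_c^\infty((0,\infty)).$
\end{definition}

In words, no backward mode carries energy toward the junction, and the rest of the field has no
negative radial frequencies. A different choice of $j_e$ changes $w_l$ only by an element of
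$L^2.$

\begin{theorem}\label{thm.rad}
Let the medium be polyhedral at infinity. Suppose that $\omega>0$ is regular and is not an
eigenvalue of $M;$ this excludes only countably many frequencies. For every $f\in\cB$ the equation
$P(\omega)u=f$ has exactly one outgoing solution. It satisfies $\|u\|_{\cB^*}\le C\|f\|_\cB,$ and
\[
 u=\lim_{\delta\downarrow0}P(\omega+i\delta)^{-1}f,
\]
in $L^2_\loc$ and weak-$*$ in $\cB^*.$ The same holds for incoming solutions, with $\omega-i\delta.$
\end{theorem}

\begin{remark}
If all modes are forward, as assumed in~\cite{EMQV}, then $\omega$ is regular and $u^0=u.$ In this
case~\eqref{radcond} is an analogue of the conditions in~\cite{Isozaki,EMQV}.
\end{remark}

\begin{remark}
Conditions of Sommerfeld type imply~\eqref{radcond}. Suppose that, modulo $\cB_0^*,$ $u^0$ is a
finite sum of fields $v\in\cB^*,$ each with $(\la x\ra^{-1}F\cdot D-k)v\in\cB_0^*$ for its own $k>0.$
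These may be spherical waves, slab waves or forward modes. Let $p_R\ge0$ be $k\la x\ra/R,$ cut off at
scale $R$ outside $\supp\vartheta_R,$ and $v_R=h(A/R)\vartheta_Rv.$ By~\eqref{comm1},
$(A/R-p_R)v_R=o(R^{1/2}).$ Pairing with $v_R$ gives $v_R=o(R^{1/2}),$ as $h$ is supported in
$(-\infty,0).$
\end{remark}

The existence part of Theorem~\ref{thm.rad} rests on the following estimates.

\begin{theorem}\label{thm.res}
For $\omega$ as in Theorem~\ref{thm.rad}, the estimate
\begin{equation}\label{resbound}
 \|(M-z)^{-1}f\|_{\cB^*}+\|(M-z)^{-1}f\|_{\cB_A^*}\le C\|f\|_\cB
\end{equation}
holds for all non-real $z$ with $\Re z=\omega.$ For $\omega$ outside a closed countable subset of
$\bbR,$ it holds for all non-real $z$ near $\omega.$ In particular $M$ has no singular continuous
spectrum. The last two assertions also hold for $M_c(\xi),$ if $c$ is an edge or a face.
\end{theorem}

\subsection{A Mourre Estimate with a Defect}
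Let $\beta\in C_c^\infty(\bbR\setminus\{0\})$ be real and equal $1$ at all the $\tau_l,$ and let
$G_l=\beta(D_{x_1})\Gamma_l.$ For an edge $e$ consider the form
\[
 \la B_{F_e}\varphi,\varphi\ra+C_0\beta(\tau)^2\sum_l|\la\varphi,S_1\varphi_l\ra|^2,
\]
the sum being over the backward modes of $e.$ If $C_0$ is large, this is positive on every mode in
every $N_e(\tau,\omega).$ By Proposition~\ref{prop.pos} and Lemma~\ref{lem.ind}(1), it is positive
at $(e,\tau)$ for all $\tau.$ The proof of Lemma~\ref{lem.ind}(2) now gives, for a suitable
partition, which we fix,
\begin{equation}\label{mourre0}
 \la B_Fv,v\ra\ge\gamma\|v\|^2-C\Big(\|Pv\|^2+\sum_l\|G_lv\|^2+\|1_{\{|x|\le L\}}v\|^2\Big).
\end{equation}

Let $\Psi=\psi(M),$ where $0\le\psi\le1$ is smooth, equals $1$ near $\omega,$ and has small support.
Let $\tM$ be a real, smooth, compactly supported function of $M$ with $\tM\Psi=M\Psi.$
By~\eqref{lie}, $(i[\tM,A]\Psi v,\Psi v)=\Re\la B_FM\Psi v,\Psi v\ra.$ Since $\|(M-\omega)\Psi\|$ is
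small,~\eqref{mourre0} implies, with new constants and for all $v\in L^2,$
\begin{equation}\label{mourre}
 (i[\tM,A]v,v)\ge\gamma\|v\|^2
 -C\Big(\|(1-\Psi)v\|^2+\sum_l\|G_lv\|^2+\|1_{\{|x|\le L\}}\Psi v\|^2\Big).
\end{equation}
We use this in an energy estimate, in the spirit of~\cite{GJ,Gerard}.

\begin{lemma}\label{lem.key}
Let $u=\Psi u\in L^2$ satisfy $(M-\omega-i\delta)u=f\in\cB,$ with $\delta>0.$ For $\chi$ and $g$ as
in~\eqref{comm2}, $R\ge1$ and $T\ge0,$
\begin{multline}\label{key}
 \|\chi_Ru\|^2\le C\Big(R|(f,g_Ru)|+\sum_l\|\la x_1/R\ra^{-1}\Gamma_lu\|^2\\
 +\|1_{\{|x|\le L\}}u\|^2+R^{-1}\|\la A/R\ra^{-3/4}u\|^2\Big),
\end{multline}
\begin{equation}\label{ampest}
 \sup_{x_1\ge T}|\Gamma_lu|\le C\Big(\|f\|_\cB+\delta^{1/2}\|u\|
 +\int_T^\infty\frac{\|(1_{\supp j_e}u)(x_1,\cdot)\|}{\la x_1\ra^2}\,dx_1\Big).
\end{equation}
The constants do not depend on $u,\delta,R$ or $T.$ The last integral is bounded both by
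$C\|u\|_{\cB^*}/\la T\ra$ and by $C\|\la x\ra^{-1}u\|.$
\end{lemma}
\begin{proof}
The equation gives $(i[\tM,g_R]u,u)=2\delta(g_Ru,u)+2\Im(f,g_Ru)\ge-2|(f,g_Ru)|.$ We combine this
with~\eqref{comm2}, and with~\eqref{mourre} for $v=\chi_Ru.$ It remains to bound the three error
terms in~\eqref{mourre}. Put $r=R^{-1}\|\la A/R\ra^{-1}u\|.$ By~\eqref{comm1},
$\|(1-\Psi)\chi_Ru\|\le Cr.$ As $1_{\{|x|\le L\}}\Psi\la A\ra$ is bounded,
$\|1_{\{|x|\le L\}}\Psi(\chi_R-\chi(0))u\|\le Cr.$

Let $A_1=\frac12(x_1D_{x_1}+D_{x_1}x_1).$ On $\supp j_e$ we have
$F\cdot\nabla=x_1\pa_{x_1}+F^e\cdot\nabla_y,$ and $F^e\cdot\nabla\varphi_l\in L^2$ by
Lemma~\ref{lem.seq}(2). Hence $G_lA-A_1G_l$ is bounded. Applying~\eqref{comm1} to $A\oplus A_1$ gives
\[
 \|G_l\chi_Ru\|\le\|\chi(A_1/R)\beta(D_{x_1})\Gamma_lu\|+Cr.
\]
As $\beta$ vanishes near $0,$ $\|x_1\beta(D_{x_1})a\|\le C\|\la A_1\ra a\|.$ So
$\la x_1/R\ra\beta(D_{x_1})\chi(A_1/R)$ is bounded uniformly in $R,$ as is its adjoint. This
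proves~\eqref{key}.

For~\eqref{ampest} insert $Pu=Wf+i\delta Wu$ in~\eqref{ode}, and integrate
$\pa_{x_1}|\Gamma_lu|^2$ from a point $x_1\ge T$ to infinity. The term containing $\delta$
contributes at most $C\delta\|u\|^2.$ Using~\eqref{tail}, and $|x|\le Cx_1$ on $\supp j_e,$ the others
contribute at most $C\sup_{x_1\ge T}|\Gamma_lu|$ times the sum of the first and third terms
in~\eqref{ampest}. The last assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

For $\delta<0$ the lemma holds with $|\delta|$ in~\eqref{ampest}, and with $g$ replaced by
$g-\int\chi^2\le0.$ We give the arguments below for $\delta>0$ only.

\subsection{Proof of Theorem~\ref{thm.res}}
Let $\Psi_1=\psi_1(M),$ where $\psi_1$ is smooth, equals $1$ near $\omega,$ and $\psi\psi_1=\psi_1.$
The operators $(M-z)^{-1}(1-\Psi_1)$ are uniformly bounded on $L^2$ for $z$ near $\omega.$
By~\eqref{besov} it suffices to bound $(M-z)^{-1}\Psi_1:\cB\to\cB_A^*.$ We use the equivalent norm
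\[
 N(u)=\sup_{R\ge R_0}R^{-1/2}\|1_{\{|A|\le R\}}u\|,
\]
and fix $\chi$ equal to $1$ on $[-1,1].$ For $R\ge R_0$ the last term in~\eqref{key} contributes at
most $C_1N(u)^2,$ with $C_1$ independent of $R_0.$ We take $R_0=2C_1+1.$

Suppose that the bound fails on $\Re z=\omega.$ There are then $\delta_n\downarrow0$ and
$u_n=\Psi u_n,$ with $N(u_n)=1,$ such that $f_n=(M-\omega-i\delta_n)u_n\to0$ in $\cB\cap\cB_A.$ Note
that $\delta_n\|u_n\|^2\le C|(f_n,u_n)|\to0.$ After passing to a subsequence, $u_n\to u$ weak-$*$ in
$\cB^*,$ and $Pu=0.$ By Lemma~\ref{lem.ell}(1) the convergence holds in $L^2_\loc,$ and so
$\|\la x\ra^{-1}(u_n-u)\|\to0.$

By~\eqref{ampest} the functions $\Gamma_lu_n$ are uniformly bounded, and
$\limsup_n|\Gamma_lu_n(x_1)|\le C/\la x_1\ra.$ Fatou's lemma and~\eqref{key} give
\[
 \limsup_n\|1_{\{|A|\le R\}}u_n\|\le C,
\]
with $C$ independent of $R.$ For $v\in C_c^\infty$ we get
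$|(u,v)|\le C\|v\|+C\|1_{\{|A|>R\}}v\|_{\cB_A}.$ Letting $R\to\infty$ shows that $u\in L^2.$ Since
$\omega$ is not an eigenvalue, $u=0.$ Now~\eqref{ampest} shows that $\Gamma_lu_n\to0$ uniformly.
Dividing~\eqref{key} by $R$ and taking the supremum gives $1\le o(1)+C_1/R_0,$ a contradiction.

Suppose next that the backward modes persist at $\omega.$ The same argument then applies to any
sequence $z_n=\omega_n+i\delta_n\to\omega.$ We define $\Gamma_l$ using modes
$\varphi_{l,n}\to\varphi_l$ at the frequency $\omega_n,$ so that~\eqref{ode} holds with
$P(\omega_n).$ The operators $G_l$ converge in norm, so~\eqref{mourre} holds for large $n$ with
$\gamma/2.$ By Lemma~\ref{lem.seq}(2) the constants in Lemma~\ref{lem.key} are uniform in $n.$
Thus~\eqref{resbound} holds near $\omega.$ The set of real points near which~\eqref{resbound} holds is
open, and by Proposition~\ref{prop.reg} its complement is countable. The spectrum in this set is
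absolutely continuous, see~\cite[Theorem XIII.20]{RS}.

For $M_c(\xi)$ take $\omega>0$ which is neither an eigenvalue nor a threshold. This omits countably
many values, as thresholds are eigenvalues of the operators $M_d(\xi).$ By
Proposition~\ref{prop.pos},~\eqref{mourre0} holds for $B_{F^c}$ without the terms $G_l,$ and the proof
goes through with these terms omitted. \qed

\subsection{Proof of Theorem~\ref{thm.rad}}
Fix a sequence $\delta_n\downarrow0.$ Call $u\in\cX$ a \emph{$\pm$-limit} if it is the weak-$*$ limit
in $\cB^*$ of fields $u_n\in L^2$ with $P(\omega\pm i\delta_n)u_n\to Pu$ in $\cB.$ The limits of each
sign form a vector space. Since $P(z)^*=P(\bar z),$
\begin{equation}\label{orth}
 [u,v]=0\quad\text{if $u$ is a $+$-limit and $v$ is a $-$-limit.}
\end{equation}

\emph{Step 1: $w_l$ is a $\sigma_l$-limit.} Let $\nu=\la W_e\varphi_l,\varphi_l\ra.$ By our choice of
basis, $(\nu S_1-\sigma_lW_e)\varphi_l$ is orthogonal to $N_e(\tau_l,\omega).$ It therefore lies in the
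closure of $P_e(\tau_l,\omega)C_c^\infty.$ Approximating it slowly enough, we find
$v_n\in C_c^\infty(X^e)$ with
\[
 P_e(\tau_l,\omega)v_n\to(\nu S_1-\sigma_lW_e)\varphi_l,\qquad\delta_n\|\la y\ra v_n\|\to0.
\]
Then $\varphi^n=\varphi_l-i\delta_nv_n$ satisfies
$\|P_e(\tau_l+i\nu\delta_n,\omega+i\sigma_l\delta_n)\varphi^n\|=o(\delta_n).$ Apply
$P(\omega+i\sigma_l\delta_n)$ to $j_ee^{(i\tau_l-\nu\delta_n)x_1}\varphi^n.$ The term in which $j_e$ is
differentiated tends to $Pw_l$ in $\cB,$ by~\eqref{tail}. The other has $\cB$-norm at most
$o(\delta_n)\sum_k2^k\exp(-2^k\delta_n/C)=o(1).$

\emph{Step 2: a $+$-limit $u$ is outgoing.} We also show that, for every $\vartheta$ and
$\varepsilon>0,$ there is an $h\in C_c^\infty((0,\infty))$ with
\begin{equation}\label{conc}
 \limsup_{R\to\infty}R^{-1/2}\|(1-h(A/R))\vartheta_Ru^0\|\le\varepsilon.
\end{equation}
By Step 1 and~\eqref{orth}, $[u,w_l]=0$ if $\sigma_l=-1.$ Hence $u^0$ is again a $+$-limit, of fields
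$u_n$ say. The fields $(1-\Psi_1)u_n$ converge in $L^2.$ So $u_n'=\Psi_1u_n$ converges to a field $u'$
with $u'-u^0\in L^2.$ The convergence holds in $L^2_\loc$ by Lemma~\ref{lem.ell}(1), and $u_n'$ is
bounded in $\cB_A^*$ by Theorem~\ref{thm.res}. The fields $f_n=(M-\omega-i\delta_n)u_n'$ converge in
$\cB\cap\cB_A,$ to $f'$ say.

By~\eqref{ampest} the $\Gamma_lu_n'$ are uniformly bounded. They converge in $L^2_\loc$ to $\Gamma_lu',$
which by~\eqref{amp} is the sum of an $L^2$ function and a function tending to zero. If
$\supp\chi\subset(-\infty,0),$ then $\|g_Rf'\|_{\cB_A}\to0.$ Thus~\eqref{key} gives
\[
 \lim_{R\to\infty}\limsup_nR^{-1}\|\chi_Ru_n'\|^2=0.
\]
By~\eqref{comm1}, $\|[\chi_R,\vartheta_R]u_n'\|=O(R^{-1/2}),$ and~\eqref{radcond} follows. If instead
$|\chi|\le1$ and $\supp\chi\subset[-\eta,\eta],$ the bound in $\cB_A^*$ gives
$\limsup_RR^{-1/2}\|\chi_R\vartheta_Ru'\|\le C\eta^{1/2}.$ Finally $\cC u'\in\cB^*$ and $\Div Wu'=0,$ so
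Lemma~\ref{lem.ell}(3) gives $\|(A/R)\vartheta_Ru'\|\le CR^{1/2}.$ These three estimates
imply~\eqref{conc}. In the same way a $-$-limit is incoming, and satisfies~\eqref{conc} with
$h\in C_c^\infty((-\infty,0)).$

\emph{Step 3: existence and uniqueness.} Let $f\in\cB.$ By Theorem~\ref{thm.res} every sequence
$\delta_n\downarrow0$ has a subsequence along which $P(\omega\pm i\delta_n)^{-1}f$ converge weak-$*$ in
$\cB^*,$ and hence in $L^2_\loc.$ By Step 2 the limits are outgoing and incoming solutions,
respectively. Let $v$ be the incoming one, and suppose that $u$ is outgoing, with $Pu=0.$ For each $l$
one of $[u,w_l],$ $[v,w_l]$ vanishes. Therefore
\[
 -i\la u,f\ra=[u,v]=[u^0,v^0]=\lim_{R\to\infty}R^{-1}(Q_R\vartheta_Ru^0,\vartheta_Rv^0),
\]
where $Q_R=W^{-1}S(x/|x|)\tilde\vartheta_R,$ and $\tilde\vartheta=1$ on $\supp\vartheta.$
By~\eqref{conc} we can replace $\vartheta_Rv^0$ by $h(A/R)\vartheta_Rv^0,$ with
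$h\in C_c^\infty((-\infty,0)),$ at the cost of an error $O(\varepsilon).$ As $[Q_R,A]$ is uniformly
bounded,~\eqref{comm1} allows us to move $h(A/R)$ onto $\vartheta_Ru^0,$ and the result tends to zero
by~\eqref{radcond}. So $\la u,f\ra=0$ for all $f\in\cB,$ and $u=0.$ Uniqueness implies that the limit
does not depend on the subsequence. The incoming case is symmetric. \qed

\section{Asymptotic Completeness}\label{s.ac}
For a stratum $c$ let $\cH_c\subset L^2(\bbR^3;\bbC^6)$ be the direct integral, over $\xi\in X_c,$ of the
closed spans of the eigenvectors of $M_c(\xi).$ For the vertex this is spanned by the static fields and
the $L^2$-eigenmodes. For an edge or a face it consists of wave packets of modes, together with static
fields. For a cell it is all of $L^2.$

\begin{theorem}\label{thm.ac}
Let the medium be polyhedral at infinity. For every $u\in L^2$ there are unique $u_c\in\cH_c,$ one for
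each stratum, such that, as $t\to+\infty,$
\begin{equation}\label{ac1}
 \Big\|e^{-itM}u-\sum_ce^{-itM_c}u_c\Big\|\to0,
\end{equation}
\begin{equation}\label{ac2}
 \big\|1_{\{s_i(c)n_i\cdot x<L\}}e^{-itM_c}u_c\big\|\to0
 \quad\text{for all }L\text{ and all }i\notin I(c).
\end{equation}
The energies add: $\la Wu,u\ra=\sum_c\la W_cu_c,u_c\ra.$
\end{theorem}

Condition~\eqref{ac2} says that each wave moves into the region where its model is the actual medium.
The same result holds as $t\to-\infty,$ by the symmetry $(E,H)\mapsto(E,-H).$

\subsection{Yafaev's Functions}
The proof follows the plan of~\cite{Yafaev}, and we recall the functions introduced there. Fix a stratum
$c$ that is not a cell. Call a real $m\in C^\infty(X^c\setminus\{0\})$ \emph{admissible} if it is
homogeneous of degree $1,$ and $n_i\cdot\nabla m=0$ in a conic neighborhood of
$(\Pi_i\cap X^c)\setminus\{0\},$ for each $i\in I(c).$ For large $L$ the field
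\[
 V(m)=(1-\varkappa(|y|/L))\nabla m
\]
is then tangent and bounded.

Let $Y$ run over the subspaces $X_d\cap X^c,$ $d\succ c.$ For small $\eta>0$ let $m^\eta(y)$ be the
average of $\max_Y\lambda_Y|\pi_Yy|$ over independent parameters $\lambda_Y,$ with smooth densities
supported in $(1+2\eta^k,1+3\eta^k),$ $k=\dim Y.$ Then $m^\eta=\sum_Ym_Y^\eta,$ where $m_Y^\eta$ is the
contribution of the parameters for which the maximum is attained at $Y.$ Because of the averaging these
functions are smooth away from $0.$ If the maximum is attained at $Y,$ then comparison with $X^c$ and
with $Y\cap\Pi_i$ gives
\[
 \dist(y,Y)\le C\eta^{k/2}|y|,\qquad|n_i\cdot y|\ge C^{-1}\eta^{(k-1)/2}|y|\ \text{ if }
 i\in I(c),\ Y\not\subset\Pi_i.
\]
Near $\Pi_i$ only the subspaces $Y\subset\Pi_i$ therefore matter, so each $m_Y^\eta$ is admissible.
Splitting it according to the stratum that contains $\pi_Yy,$ we get
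\[
 m^\eta=\sum_{d\succ c}m_d^\eta,\quad\text{with $m_d^\eta$ admissible and supported in }
 O_{c,d}\cup\{0\}.
\]
The function $m^\eta$ is convex, and $|y|\le m^\eta\le(1+3\eta)|y|.$ This implies
$|\nabla m^\eta|\le1+3\eta$ and $y\cdot\nabla m^\eta\ge|y|,$ and so
\begin{equation}\label{nearradial}
 |m^\eta\nabla m^\eta-y|\le C\eta^{1/2}|y|.
\end{equation}

Given $y_0\ne0,$ let $Y$ be the smallest of these subspaces that contains it. For small $\eta,$ $m^\eta$
is a positive multiple of $|\pi_Yy|$ near $y_0.$ Any admissible $m$ is a homogeneous function of $\pi_Yy$
there, so $\pm\nabla^2m\le C\nabla^2m^\eta$ near $y_0.$ Covering the unit sphere and summing, we find a
convex admissible $\bar m$ with
\begin{equation}\label{majorant}
 -\nabla^2\bar m\le\nabla^2m\le\nabla^2\bar m.
\end{equation}

The next proposition provides wave operators of the kind introduced by Deift and Simon~\cite{DS}. It is
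proved in Appendix~\ref{app.prop}.

\begin{proposition}\label{prop.ds}
Let $\xi\in X_c,$ $K=M_c(\xi),$ and let $m$ be admissible. Let $K'$ be either $K$ or, if $m$ is supported
in $O_{c,d}\cup\{0\},$ the operator obtained from $K$ by replacing $W_c$ with $W_d.$ Let $u$ lie in the
continuous subspace of $K,$ and have compact spectral support in $\bbR\setminus\{0\}.$
\begin{enumerate}
\item The limit of $e^{itK'}\cL_{V(m)}e^{-itK}u,$ as $t\to+\infty,$ exists.
\item If this limit is zero for $K'=K$ and $m=m^\eta,$ for a sequence $\eta\to0,$ then $u=0.$
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm.ac}}
We prove, by downward induction on $\dim c,$ that every $u\in L^2$ has a decomposition
\begin{equation}\label{acc}
 e^{-itM_c}u=\sum_{d\succeq c}e^{-itM_d}u_d+o(1),\qquad u_d\in\cH_d,
\end{equation}
in which $u_d$ satisfies~\eqref{ac2} for $i\in I(c)\setminus I(d).$ This is trivial for a cell, and for the
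vertex it is the existence part of the theorem.

The terms of such a decomposition are asymptotically disjointly supported. Indeed, as $u_d\in\cH_d,$
dominated convergence in $\xi$ shows that $e^{-itM_d}u_d$ has small norm at large distances from $X_d,$
uniformly in $t.$ So, for $i\in I(c),$ the function $n_i\cdot x$ stays bounded on the bulk of this term if
$s_i(d)=0,$ and tends to $s_i(d)\infty$ otherwise. Two distinct strata $d\succeq c$ differ in one of these
signs. It follows that the energies add. Hence the decomposition is unique, and the set $\cS$ of fields
that have one is a closed subspace. It also follows that if the left side of~\eqref{acc} tends to zero on
some set, then so does each term on the right.

Clearly $\cH_c\subset\cS.$ Let $\cH'$ consist of the fields that are $W_c$-orthogonal to $\cH_c,$ and have
compact spectral support in $\bbR\setminus\{0\}.$ Let $v\in\cH'$ and $v(t)=e^{-itM_c}v.$ By
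Theorem~\ref{thm.res} the fibers of $v$ are absolutely continuous. By Lemma~\ref{lem.ell} and dominated
convergence, $v(t)$ and $\cL_{V(m)}v(t)$ therefore tend to zero on every set $\{|y|\le L\}.$ By
Proposition~\ref{prop.ds}(1) and dominated convergence, the limits
\[
 \Omega^\eta v=\lim_{t\to\infty}e^{itM_c}\cL_{V(m^\eta)}v(t),\qquad
 \Omega_d^\eta v=\lim_{t\to\infty}e^{itM_d}\cL_{V(m_d^\eta)}v(t)
\]
exist. Since $m^\eta=\sum m_d^\eta,$
\[
 e^{-itM_c}\Omega^\eta v=\sum_{d\succ c}e^{-itM_d}\Omega_d^\eta v+o(1).
\]
By the support property of $m_d^\eta,$ the term with index $d$ tends to zero on $\{s_i(d)n_i\cdot x<L\},$
for $i\in I(c)\setminus I(d).$ We decompose it using the induction hypothesis. Each of the resulting terms
inherits this property, and so $\Omega^\eta v\in\cS.$

The operator $\Omega^\eta$ acts in each fiber and commutes with $e^{-itM_c},$ so it preserves $\cH'.$ It is
skew symmetric by~\eqref{lie}, since $B_{V(m^\eta)}=O(1/|y|).$ If $w$ is $W_c$-orthogonal to $\cS,$ then
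every localization of $w$ to a compact spectral interval in $\bbR\setminus\{0\}$ thus lies in $\cH'$ and is
annihilated by all the $\Omega^\eta.$ By Proposition~\ref{prop.ds}(2) it vanishes. Hence $w=0,$ and
$\cS=L^2.$ \qed

\appendix
\bigskip
\centerline{\LARGE\bf Appendices}

\section{Dispersion Curves}\label{app.curves}
We prove Lemma~\ref{lem.curves} using Hunziker's distortion~\cite{Hunziker}. The idea of using a Mourre
estimate to show that a small distortion uncovers embedded eigenvalues is taken from~\cite{EMR}. It is
enough to work near a non-threshold point $(\tau_0,\omega_0).$

For small real $\theta$ the map $y\mapsto y+\theta F^e(y)$ preserves $W_e.$ As in~\eqref{pullback}, it
transforms $P_e(\tau,z)$ into
\[
 P^\theta(\tau,z)=P_e(\tau,0)-zW^\theta,\qquad
 W^\theta=(\det\Theta)\,\Theta^{-1}W_e\Theta^{-T},\quad\Theta=1+\theta\,\pa F^e.
\]
The matrix $W^\theta=W_e+\theta B_{F^e}+O(\theta^2)$ is holomorphic in $\theta,$ with values in $L^\infty,$
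and is Hermitian for real $\theta.$ For $\tau$ real with $|\tau-\tau_0|<\delta,$ and $a>0$ small, consider the
convex set
\[
 \mathcal U=\{|z-\omega_0|<\delta,\ |\theta|<\delta,\ \Im z+a\Im\theta>0,\ \Im\theta+a\Im z>0\}.
\]

We claim that $P^\theta(\tau,z)$ is Fredholm on $\mathcal U,$ if $\delta$ is small. Suppose that unit vectors
$\varphi_n$ tend weakly to $0,$ and $P^\theta(\tau,z)\varphi_n\to0.$ Since~\eqref{divcurl} holds for
$W^\theta,$ we have $\varphi_n\to0$ locally. Also $\|P_e(\tau_0,\omega_0)\varphi_n\|=O(\delta)$ for large $n,$ so
Proposition~\ref{prop.pos} gives $\la B_{F^e}\varphi_n,\varphi_n\ra\ge\gamma/2.$ Therefore
\begin{multline*}
 -\Im\la P^\theta(\tau,z)\varphi_n,\varphi_n\ra=\Im z\,\la W_e\varphi_n,\varphi_n\ra
 +\omega_0\Im\theta\,\la B_{F^e}\varphi_n,\varphi_n\ra\\
 +O\big(\delta(|\Im z|+|\Im\theta|)\big)
\end{multline*}
is bounded below by a positive number, provided first $a$ and then $\delta$ are small. This is a
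contradiction. The same argument applies to the adjoint, which proves the claim.

Let $f$ and $g$ be vector valued polynomials times $e^{-|y|^2};$ such fields are dense in $L^2.$ As
$F^e=y+O(1),$ the field $f^\theta=(\det\Theta)\Theta^{-1}f(y+\theta F^e(y))$ is holomorphic in $\theta,$ with
values in $L^2.$ For real $\theta$ and $\Im z>0,$
\begin{equation}\label{AC}
 \la P_e(\tau,z)^{-1}f,g\ra=\la P^\theta(\tau,z)^{-1}f^\theta,g^{\bar\theta}\ra.
\end{equation}
By analytic Fredholm theory, the subset of $\mathcal U\cap\{\Im z>0\}$ on which $P^\theta(\tau,z)$ is invertible
is the complement of a proper analytic subset. It is thus connected, and~\eqref{AC} holds throughout it.

Now fix $\theta=i\delta',$ with $0<\delta'\ll\delta.$ Then $P^\theta(\tau,\omega_0+i\delta/2)$ is invertible, as its
imaginary part is negative definite. A reduction to finite dimensions shows that, for complex $(\tau,z)$ near
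$(\tau_0,\omega_0),$ $P^\theta(\tau,z)^{-1}$ is a holomorphic family divided by a holomorphic function
$\Delta(\tau,z),$ with $\Delta(\tau_0,\cdot)\not\equiv0.$ For real $\tau$ and $\omega,$ let $\Pi$ be the
eigenprojection of $M_e(\tau)$ at $\omega.$ By the spectral theorem, $-\la\Pi W_e^{-1}f,g\ra$ is the residue at
$z=\omega$ of the right side of~\eqref{AC}. In particular $N_e(\tau,\omega)\ne0$ implies $\Delta(\tau,\omega)=0.$

By the Weierstrass preparation theorem, for $\tau$ in a short open interval on either side of $\tau_0,$ the zeros
of $\Delta(\tau,\cdot)$ near $\omega_0$ are given by finitely many analytic functions, no two of which agree at any
point. Each is either real valued, or real at only countably many points. Along a real one the residues are
continuous in $\tau,$ by Cauchy's formula. The orthogonal projections $\Pi(\tau)$ are then weakly, and hence
strongly, continuous. The line $\tau=\tau_0$ contributes finitely many points. \qed

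\section{Propagation Estimates}\label{app.prop}
Here we prove Proposition~\ref{prop.ds}. Let $\cI\subset(0,\infty)$ be a compact interval near
which~\eqref{resbound} holds for both $K$ and $K'.$ By Theorem~\ref{thm.res}, applied to $W$ and to $W_d,$ the
interiors of such intervals cover all but countably many positive frequencies. By Lemma~\ref{lem.ell}(3) and
density, it suffices to prove part 1 when $u$ has spectral support in the interior of $\cI.$ Let $v$ have spectral
support in $\cI$ with respect to $K',$ and write $u(t)=e^{-itK}u,$ $v(t)=e^{-itK'}v.$ Kato's theory of smooth
operators~\cite[\S XIII.7]{RS} turns~\eqref{resbound} into
\begin{equation}\label{smooth}
 \int_\bbR\|1_{\{|y|\le R\}}u(t)\|^2dt\le CR\|u\|^2,\qquad R\ge1.
\end{equation}
By Lemma~\ref{lem.ell}(1), $u(t)\to0$ in $L^2_\loc$ as $|t|\to\infty.$ Both facts also hold for $K^pu(t)$ and
$K'^pv(t),$ $p\in\mathbb Z.$

Let $V$ be tangent and bounded, with $W_c=W_d$ on its support if $K'\ne K.$ By~\eqref{lie},
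\begin{equation}\label{heis}
 \frac d{dt}\Big[(\cL_Vu(t),v(t))+\tfrac12\la B_Vu(t),v(t)\ra\Big]=i\,q[B_V](t),
\end{equation}
where $q[B]=\frac12\la BKu(t),v(t)\ra+\frac12\la Bu(t),K'v(t)\ra.$ Take $V=V(m),$ and let $a=\nabla^2m,$ extended
by zero to a $3\times3$ matrix. For large $|y|$ the medium is isotropic on $\supp a,$ and $B_V=(\tr a-2a)W.$ In
contrast to the scalar case, this matrix need not be positive when $m$ is convex. We show that it is equivalent to
a form that is.

\subsection{The Stress Along Faces and in Cells}
Outside a ball take a partition of unity $\{p_\nu\},$ consisting of products of a dyadic radial partition and a
finite angular one, with $p_\nu$ supported where $|y|\sim R_\nu.$ Since $m$ is admissible, it is linear near each
one dimensional stratum of $X^c.$ If the angular partition is fine enough, then each $p_\nu$ with $p_\nu a\ne0$ is
of one of two types. Near its support either
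\begin{enumerate}
\item the medium is that of a cell, or
\item $c$ is the vertex, the medium is that of a face $f,$ and $a=\pi_fa\pi_f.$
\end{enumerate}
We arrange this simultaneously for $a$ and for $\bar a=\nabla^2\bar m,$ with $\bar m$ as in~\eqref{majorant}. Let
$\zeta_\nu$ be a slightly larger cut-off, equal to $1$ near $\supp p_\nu.$ In the first case set
$G_j=(\epsilon\mu)^{-1/2}D_j\zeta_\nu.$ In the second let $D'=\pi_fD,$ $Z=1-\pi_f,$ let $r=D'/|D'|$ be the vector of
Riesz transforms along the face, and set $G_j=r_jZ\zeta_\nu.$ In both cases put
\[
 Q_\nu[a](u,v)=\sum_{j,k}(p_\nu a_{jk}G_ku,G_jv).
\]
We write $O_\nu(k)$ for a term bounded by
\[
 CR_\nu^{-k}\sum_{|p|,|p'|\le1}\|1_{\{|y|\le CR_\nu\}}K^pu(t)\|\,\|1_{\{|y|\le CR_\nu\}}K'^{p'}v(t)\|.
\]

\begin{lemma}\label{lem.stress}
With $\alpha=p_\nu a,$
\[
 q[(\tr\alpha-2\alpha)W]=\sum_{(p,p')}Q_\nu[a](K^pu(t),K'^{p'}v(t))+\frac d{dt}O_\nu(1)+O_\nu(2).
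\]
Here $(p,p')=(-1,0)$ in a cell, and $(p,p')$ takes the values $(1,0),$ $(0,1)$ along a face.
\end{lemma}
\begin{proof}
We suppress $t$ and $\nu,$ and sum over repeated indices. Derivatives of $\alpha$ of order $k$ are $O(R^{-1-k}).$
Let $\mathsf e_j$ be the coordinate vectors, chosen along $f$ in the second case. By Lemma~\ref{lem.ell}(3) the
derivatives $D_ju$ are controlled locally by $u$ and $Ku.$ By~\eqref{algebra},
$(\tr\alpha-2\alpha)S(\eta)+S(\eta)(\tr\alpha-2\alpha)=2S(\alpha\eta).$ An integration by parts then shows that the
left side equals $\la\Xi u,v\ra+O_\nu(2),$ where $\Xi=\alpha_{jk}S(\mathsf e_j)D_k.$ We use repeatedly that
\begin{equation}\label{ddt}
 b(Ku,v)-b(u,K'v)=i\frac d{dt}b(u,v)
\end{equation}
for a sesquilinear form $b$ that does not depend on $t.$

In a cell write $u=Ku_1.$ By~\eqref{ddt},
\[
 \la\Xi u,v\ra=\tfrac12\la\Xi Ku_1,v\ra+\tfrac12\la\Xi u_1,K'v\ra+\frac d{dt}O_\nu(1).
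\]
We integrate by parts in the second term, and use
\[
 S(\mathsf e)W^{-1}S(\eta)+S(\eta)W^{-1}S(\mathsf e)
 =(\epsilon\mu)^{-1}W(2\,\mathsf e\cdot\eta-\mathsf e\otimes\eta-\eta\otimes\mathsf e).
\]
As $u_1$ and $v$ are divergence free here, the tensor products contribute $O_\nu(2).$ What remains is
$(\epsilon\mu)^{-1}(\alpha_{jk}D_ku_1,D_jv)+O_\nu(2),$ as claimed.

Along a face let $\Lambda=\pi_f\Lambda\pi_f$ be a rotation of $X_f$ through a right angle, and $r^\perp=\Lambda r.$
By~\eqref{algebra}, $S(D')=Z\cC+\cC Z$ and $S(\Lambda D')=\Lambda\cC-\cC\Lambda.$ Since
$\mathsf e_j=r_jr+r_j^\perp r^\perp,$
\[
 S(\mathsf e_j)D_k=r_jr_k(Z\cC+\cC Z)+r_j^\perp r_k(\Lambda\cC-\cC\Lambda).
\]
We apply this to $\zeta u$ and pair with $\alpha_{jk}\zeta v.$ The matrix $W_f$ commutes with $r,$ $Z$ and $\Lambda,$
and $\cC\zeta u=W_f\zeta Ku-iS(\nabla\zeta)u.$ By~\eqref{ddt} the second term contributes
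$\frac d{dt}O_\nu(1)+O_\nu(2).$ The first contributes
\[
 (\alpha_{jk}r_jr_kZ\zeta Ku,\zeta v)+(\alpha_{jk}r_jr_kZ\zeta u,\zeta K'v)+O_\nu(2).
\]
It remains to move $r_j$ past $\alpha_{jk}.$ Their commutator has norm $O(R^{-1}),$ but $[r_j,\alpha_{jk}]D'$ has norm
$O(R^{-2}).$ Indeed $|r(\eta)-r(\eta')|\,|\eta'|\le2|\eta-\eta'|,$ so this norm is at most
$C\sup\int|\eta||\hat\alpha_{jk}(\eta)|d\eta,$ where the Fourier transform is along $X_f$ and the supremum is over the
normal variable. The normal components supply the factor $D'$: since $Z\cC=ZS(D'),$
\[
 Z\zeta w=W_f^{-1}Z\big(S(D')\zeta+iS(\nabla\zeta)\big)K^{-1}w,\qquad w=u,\ Ku.
\]
The commutator therefore contributes $O_\nu(2).$
\end{proof}

By~\eqref{smooth}, the terms $O_\nu(2)$ have time integrals at most $CR_\nu^{-1}\|u\|\|v\|,$ which is summable in $\nu.$
We now apply~\eqref{heis} with $K'=K,$ $v=u,$ and $V$ equal to $V(\bar m)$ times the radial cut-off that keeps the dyadic
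pieces with $R_\nu\le R.$ As $V$ has compact support, $\int_\bbR q[B_V]dt=0.$ The matrix $B_V$ is the sum of the terms in
Lemma~\ref{lem.stress}, with $\bar a$ in place of $a,$ a fixed compactly supported term, and a term that is $O(1/R)$ and
supported where $|y|\le CR.$ By~\eqref{smooth} the last two contribute $O(\|u\|^2).$ The time derivatives in the lemma
integrate to zero. After a Fourier transform in $t,$ the operator $K$ acts as multiplication by a frequency in $\cI.$ Since
$Q_\nu[\bar a]\ge0,$ Plancherel's theorem gives
\[
 \int_\bbR Q_\nu[\bar a](K^pu(t),K^{p'}u(t))\,dt\ge\gamma\int_\bbR Q_\nu[\bar a](u(t),u(t))\,dt,
\]
with $\gamma>0$ depending only on $\cI.$ Letting $R\to\infty,$ we obtain the radiation estimate
\begin{equation}\label{radest}
 \sum_\nu\int_\bbR Q_\nu[\bar a](u(t),u(t))\,dt\le C\|u\|^2.
\end{equation}
The same estimate holds for $K'.$ The forms $Q_\nu$ for the two media agree for those $\nu$ with $p_\nu a\ne0,$ if the
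angular partition is fine enough.

\subsection{Proof of Proposition~\ref{prop.ds}}
Let $V=V(m).$ By~\eqref{majorant}, $|Q_\nu[a](u,v)|^2\le Q_\nu[\bar a](u,u)\,Q_\nu[\bar a](v,v).$ We
integrate~\eqref{heis} over $[T,T'],$ and use Lemma~\ref{lem.stress},~\eqref{smooth},~\eqref{radest} and the
Cauchy--Schwarz inequality. The integrals are bounded by $\|v\|$ times tails of convergent integrals that involve only $u.$
The boundary terms $\sum_\nu O_\nu(1)$ and $\la B_Vu(t),v(t)\ra$ are $o(1)\|v\|,$ as $K^pu(t)\to0$ locally. Thus
$1_\cI(K')e^{itK'}\cL_Vu(t)$ converges in norm.

By~\eqref{lie}, $(K'\cL_V-\cL_VK)u(t)=W^{-1}B_VKu(t)\to0.$ Duhamel's formula gives
$(e^{isK'}\cL_V-\cL_Ve^{isK})u(t)\to0$ for each $s.$ Hence $(\phi(K')\cL_V-\cL_V\phi(K))u(t)\to0$ for $\phi\in C_c^\infty.$
Taking $\phi$ supported in $\cI,$ with $\phi(K)u=u,$ shows that $(1-1_\cI(K'))\cL_Vu(t)\to0.$ This proves part 1.

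For part 2, let $u$ be any vector as in the proposition. We first note that
\begin{equation}\label{minvel}
 \lim_{\varepsilon\to0}\limsup_{T\to\infty}\frac1T\int_0^T\|1_{\{|A|\le\varepsilon T\}}u(t)\|^2dt=0.
\end{equation}
It suffices to check this for $u=\phi(K)f,$ with $f\in\cB$ and $\phi$ smooth and supported in the interior of an interval
$\cI,$ or of its reflection, as these vectors span a dense subset of the continuous subspace. For such $u,$ Plancherel's
theorem and~\eqref{resbound} give
\[
 \int_0^\infty e^{-2t/T}\|1_{\{|A|\le R\}}u(t)\|^2dt
 =\frac1{2\pi}\int_\bbR\|1_{\{|A|\le R\}}(K-\omega-i/T)^{-1}u\|^2d\omega\le C_uR.
\]

Now suppose that $\cL_{V(m^\eta)}u(t)\to0$ for a sequence $\eta\to0.$ Then also $V(m^\eta)\cdot\nabla u(t)\to0.$ Let
$\varkappa_T=\varkappa(|y|/C_0T),$ where $C_0$ exceeds the maximal speed of propagation. Then $(1-\varkappa_T)u(t)\to0$ as
$T\to\infty,$ uniformly for $0\le t\le T.$ The field
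\[
 T^{-1}\varkappa_T\big(F^c-m^\eta V(m^\eta)\big)
\]
is tangent, and by~\eqref{nearradial} its $C^1$-norm is at most $C\eta^{1/2}+C_\eta/T.$ So Lemma~\ref{lem.ell}(3) gives
\[
 \limsup_{T\to\infty}\ \sup_{T/2\le t\le T}T^{-1}\|A\varkappa_Tu(t)\|\le C\eta^{1/2}.
\]
The left side does not depend on $\eta,$ so it is zero. For each $\varepsilon>0$ it follows that
$1_{\{|A|>\varepsilon T\}}u(t)\to0,$ uniformly for $T/2\le t\le T.$ Together with~\eqref{minvel} this forces $u=0.$ \qed

\end{document}
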